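\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate, geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ed{{\rm d}}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\pd{\partial}
\def\Mcal{\mathcal{M}}
\def\Fcal{\mathcal{F}}
\def\Cs{\mathscr{C}}
\def\Ds{\mathscr{D}}
\def\Es{\mathscr{E}}
\def\Is{\mathscr{I}}
\def\Ts{\mathscr{T}}
\def\tf{\mathfrak{t}}
\def\pf{\mathfrak{p}}
\def\af{\mathfrak{a}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

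\title[B\"acklund transformations of arbitrary rank and order]
{Hyperbolic Monge--Amp\`ere systems with B\"acklund transformations of arbitrary rank and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generality of the hyperbolic Monge--Amp\`ere systems that admit a nontrivial B\"acklund transformation. However large the rank and the differential order are allowed to be, it is exactly `$4$ functions of $4$ variables'. This is a consequence of a rigidity theorem: the number of variables in the arbitrary functions is at most the number of functions shared by the two related systems or the number of characteristic first integrals, whichever is larger. When there are neither, only finitely many constants remain for each rank and order. We also prove that a generic Monge--Amp\`ere equation, and a generic Euler--Lagrange equation, has no nontrivial B\"acklund transformation or integrable extension of any finite rank and order.
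\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Monge--Amp\`ere equation for a function $z(x,y)$ is an equation
\begin{equation}\label{MAE}
A(z_{xx}z_{yy}-z_{xy}^2)+Bz_{xx}+2Cz_{xy}+Dz_{yy}+E=0
\end{equation}
whose coefficients depend on $x,y,z,p=z_x,q=z_y$. If it is hyperbolic, its contact geometry is carried by two rank-$2$ characteristic distributions $W_+,W_-$ on a $5$-manifold $M$.

The size of a class of such systems is measured by its \emph{generality}: the number of arbitrary functions, and of their variables, on which its members depend up to equivalence. The class of all systems depends on $3$ functions of $5$ variables. Two subclasses are cut out by the tensors $S_1,S_2$ of Bryant--Griffiths--Grossman \cite{BGG}. The Euler--Lagrange systems, $S_2=0$, depend on $1$ function of $5$ variables, and Hu \cite{Hu25} recently found that the systems with $S_1=0$ depend on $2$ functions of $3$ variables.

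Here we study a class that is not defined by a tensor: the systems that admit a B\"acklund transformation. To find all B\"acklund-related pairs is the \emph{B\"acklund problem} of Goursat \cite{Gou25}. Among rank-$1$ transformations of hyperbolic Monge--Amp\`ere systems, Clelland \cite{Cle02} classified the homogeneous ones, and Hu \cite{Hu20} proved that those of generic type depend on at most $6$ functions of $3$ variables. The latter theorem is the closest predecessor of ours. Obstructions in terms of the Monge--Amp\`ere invariants appear in \cite{Hu19}, and transformations of Darboux integrable equations are constructed in \cite{CI09,AF15}. In rank $2$ a subclass is determined in \cite{HuR2}, where the generality problem is described as largely unsolved. For evolution equations, Igonin and Manno \cite{Igo06,IM18} rule out transformations of all ranks and orders between certain given pairs, using Lie algebras attached to the equations.

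We allow every finite rank and every differential order. Thus a B\"acklund transformation is a diagram $M\leftarrow N\to\bar M$ in which $N$ is an integrable extension of a prolongation of $M$ and of a prolongation of $\bar M$ (Definition~\ref{BTDef}). A bound on $\dim N$ amounts to a bound on the rank and the order. Two integers will matter:
\begin{enumerate}[\qquad (a)]
\item $c$, the number of independent functions on $N$ that descend to both $M$ and $\bar M$;
\item $\iota$, the larger of the numbers of independent first integrals of $W_+$ and of $W_-$ on $M$.
\end{enumerate}
For a nontrivial transformation of Monge--Amp\`ere systems, $c\le4$ and $\iota\le2$. We measure generality by the growth of the number of differential invariants (Definition~\ref{GenDef}).

The first result is a rigidity theorem (see Theorem~\ref{RigThm}).
\begin{quote}
\textbf{Theorem A.} \emph{Fix $n$, $c$ and $\iota$. The hyperbolic Monge--Amp\`ere systems that admit a B\"acklund transformation with $\dim N\le n$ and with these values of $c$ and $\iota$ depend on functions of at most $\max(c,\iota)$ variables. If $c=\iota=0$, they depend on finitely many constants.}
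\end{quote}
The same theorem holds for arbitrary hyperbolic second-order equations in the plane.

The second result settles the generality problem (see Proposition~\ref{FourProp} and Theorem~\ref{ExactThm}).
\begin{quote}
\textbf{Theorem B.} \emph{For every $n\ge6$, the hyperbolic Monge--Amp\`ere systems related to some hyperbolic Monge--Amp\`ere system by a nontrivial B\"acklund transformation with $\dim N\le n$ depend on exactly $4$ functions of $4$ variables. If $c=4$, then near a generic point each of the two systems is a partial prolongation or a rank-$1$ integrable extension of one and the same system on a $4$-manifold. The systems occurring in all other transformations depend on functions of at most $3$ variables.}
\end{quote}

The third result concerns a single integrable extension. This notion covers conservation laws, pseudopotentials and zero-curvature representations; the trivial ones are called \emph{flat} (see Theorem~\ref{ExtThm} and Corollary~\ref{GenericCor}).
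\begin{quote}
\textbf{Theorem C.} \emph{For every $n\ge6$, the hyperbolic Monge--Amp\`ere systems some prolongation of which has a non-flat integrable extension of dimension at most $n$ depend on exactly $2$ functions of $5$ variables. A generic hyperbolic equation \eqref{MAE} has no non-flat integrable extension and no nontrivial B\"acklund transformation, of any rank or order. The same holds for the Euler--Lagrange equation of a generic Lagrangian $L(x,y,z,p,q)$, where it is hyperbolic.}
\end{quote}
These theorems count the systems that are related, not the transformations relating them. They do not list the finite-dimensional families in Theorem A.

The method of equivalence needs a new computation for each rank and order, so we proceed differently. To a family of systems we attach a module over a ring of differential operators, whose Hilbert function counts the differential invariants. The main step, Theorem~\ref{CompThm}, shows that B\"acklund-related families have the same module away from the covectors that annihilate $W_+$ or $W_-$. Gabber's theorem on the integrability of characteristic varieties then gives Theorem A. No machine computation is used. All objects are smooth and all statements are local.

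\section{Hyperbolic systems and B\"acklund transformations}

We use the hyperbolic exterior differential systems of \cite{BGH}, in dual form.

\begin{definition}
A \emph{hyperbolic system} is a manifold $N$ with rank-$2$ distributions $W_+,W_-$ such that $W_+\cap W_-=0$ and
\[
[W_+,W_-]\subset W:=W_+\oplus W_-.
\]
It is \emph{nonintegrable} if both $W_\pm+[W_\pm,W_\pm]$ have rank $3$ everywhere. It is \emph{Monge--Amp\`ere} if $\dim N=5$ and $W$ is a contact distribution.
\end{definition}

The solutions are the surfaces whose tangent planes meet each of $W_\pm$ in a line. Monge--Amp\`ere systems are nonintegrable. We write $W_\pm^N$ when the manifold must be named.

\begin{definition}
An \emph{integrable extension} of rank $r$ is a submersion $N\to N'$ of hyperbolic systems, with $r$-dimensional fibres, that maps $W^N_\pm$ isomorphically onto $W^{N'}_\pm$. It is \emph{flat} if $W^N$ has $r$ first integrals that are independent on the fibres. It is \emph{non-flat} if it is flat on no open set.
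\end{definition}

The \emph{partial prolongation} $P_+M'$ of a hyperbolic system $M'$ is the manifold $\PP(W_+)$ with the following structure. Let $e_1,e_2$ be a frame of $W_+$, let $u$ be the corresponding fibre coordinate, and put $e=e_1+ue_2$. The new $W_+$ is spanned by $e$ and $\pd_u$. Each $f\in W_-$ has a unique lift $f+\lambda\pd_u$ whose bracket with $e$ lies in the span of $e$, $\pd_u$ and $W_-$. These lifts form the new $W_-$. One defines $P_-$ in the same way.

Both $P_+P_-M'$ and $P_-P_+M'$ are the usual prolongation $\PP(W_+)\times_{M'}\PP(W_-)$. By a \emph{prolongation} of $M'$ we mean an open subset of some $P_+^aP_-^bM'$ with $a,b\ge0$. Prolongations of nonintegrable systems are nonintegrable. Applying $P_\pm$ to a (non-flat) integrable extension gives a (non-flat) integrable extension.

Suppose that a manifold submerses onto $M''=P_+M'$. Let $U'_\pm$ and $U''_\pm$ be the preimages in its tangent bundle of $W_\pm^{M'}$ and $W_\pm^{M''}$, and let $V'=U'_+\cap U'_-$ be the vertical bundle over $M'$. By construction $V'\subset U''_+\subset U'_+$, each with codimension one, and
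\begin{equation}\label{UpRel}
U'_+=U''_++[V',U''_+],\qquad
U''_-=\{X\in U'_-:[X,U''_+]\subset U''_++U'_-\}.
\end{equation}
If $M'$ is nonintegrable, it is recovered from $M''$ by
\begin{equation}\label{DownRel}
U'_+=U''_++[U''_+,U''_+],\quad
V'=\{X\in U'_+:[X,U'_+]\subset U'_+\},\quad
U'_-=U''_-+V'.
\end{equation}

\begin{definition}\label{BTDef}
A \emph{B\"acklund transformation} between hyperbolic systems $M$ and $\bar M$ is a hyperbolic system $N$ that is an integrable extension both of a prolongation of $M$ and of a prolongation of $\bar M$. We write $\pi:N\to M$ and $\bar\pi:N\to\bar M$ for the projections, which we take to be onto, and put
\[
V=\ker\pi_*,\qquad \bar V=\ker\bar\pi_*.
\]
The transformation is \emph{nontrivial} if $\bar V\not\subset V$ at every point.
\end{definition}

If $\dim M=\dim\bar M$, nontriviality means $V\ne\bar V$, as in \cite{Hu20}. The transformations of \cite{Cle02,Hu20,HuR2} are those in which no prolongation occurs. Krasil'shchik and Vinogradov \cite{KV89} allow any pair of finite-rank coverings of the infinite prolongations $M^\infty$ and $\bar M^\infty$ with a common total space. Such a covering is locally the infinite prolongation of an integrable extension of a finite prolongation. The next proposition therefore shows that Definition~\ref{BTDef} includes their notion near generic points. It is proved in Appendix~\ref{Apdx:KV}.

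\begin{prop}\label{KVProp}
Let $N_1,N_2$ be hyperbolic systems. Near each point of a dense open set, an isomorphism $N_1^\infty\to N_2^\infty$ of their infinite prolongations is induced by an equivalence between a prolongation of $N_1$ and a prolongation of $N_2$, possibly after exchanging the labels $\pm$ on $N_2$.
\end{prop}

For a distribution $U$, let $U^\infty$ be the span of its iterated brackets. On a dense open set the derived flag has locally constant ranks, and there we define
\[
c=\operatorname{corank}\,(V+\bar V)^\infty,\qquad
\iota=\max_\pm\,\operatorname{corank}\,(W_\pm^M)^\infty .
\]
By the Frobenius theorem these are the integers of the introduction. We have
\begin{equation}\label{BracketRel}
\pi_*\big((W^N_\pm)^\infty\big)\supset (W^M_\pm)^\infty .
\end{equation}
Indeed, at each step of the tower $N\to\dots\to M$, every section of $W_\pm$ downstairs has a projectable lift in $W_\pm+[W_\pm,W_\pm]$ upstairs.

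For a Monge--Amp\`ere system $\iota\le2$. The structure equations in \cite{Hu25} show that $\iota=0$ when both $\det(S_1\pm S_2)\neq0$, and also in Case III of that paper.

\section{Generality and the module of invariants}

\subsection{Counting invariants}
In suitable coordinates $t^1,\dots,t^d$, a hyperbolic system of dimension $d$ has frames
\begin{equation}\label{Frames}
e_i=\pd_i+\sum_{j\notin I_\pm}a_i^j\,\pd_j\quad(i\in I_\pm),\qquad I_+=\{1,2\},\quad I_-=\{3,4\},
\end{equation}
of $W_\pm$. It is thus described by $l=4(d-2)$ functions $a=(a_i^j)$.

Let $\Mcal$ be a class of systems of dimension $d$. Let $Z_k(\Mcal)$ be the Zariski closure of the set of $k$-jets of $a$, taken over all members of $\Mcal$, all points, and all such coordinates. The group $G_k$ of $(k+1)$-jets of diffeomorphisms fixing the origin acts rationally on $Z_k(\Mcal)$.

\begin{definition}\label{GenDef}
Let $\mu_k(\Mcal)$ be the maximum, over the irreducible components of $Z_k(\Mcal)$, of the codimension of a generic orbit. The class $\Mcal$ depends on \emph{functions of at most $m$ variables} if $\mu_k=O(k^m)$, and on \emph{finitely many constants} if $\mu_k$ is bounded. It depends on \emph{exactly $s$ functions of $m$ variables} if $\mu_k=s\,k^m/m!+O(k^{m-1})$.
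\end{definition}

Thus $\mu_k$ is the number of independent differential invariants of order at most $k$. This is a standard way to make Cartan's notion of generality precise; see \cite{Kru19}.

For a class of Monge--Amp\`ere systems, let $Z_k^0(\Mcal)$ be the Zariski closure of the set of $k$-jets of $[A:B:C:D:E]$ for its members, written in all contact coordinates.

\begin{lemma}\label{StabLemma}
For every class $\Mcal$ of Monge--Amp\`ere systems,
\begin{align}
\mu_k(\Mcal)&=\dim Z_k(\Mcal)-\dim G_k+O(k^3),\label{Count1}\\
\mu_k(\Mcal)&=\dim Z^0_k(\Mcal)-k^5/5!+O(k^4).\label{Count2}
\end{align}
\end{lemma}
\begin{proof}
If a jet of a vector field vanishing at the origin stabilizes a $k$-jet of a system, then its lowest homogeneous part $Y$ preserves the constant distributions $W_\pm|_0$. Take these to be $\langle\pd_1,\pd_2\rangle$ and $\langle\pd_3,\pd_4\rangle$. Then each component of $Y$ is independent of $t^1,t^2$ or of $t^3,t^4$. Hence all stabilizers have dimension $O(k^3)$, which gives \eqref{Count1}.

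By Darboux's theorem, $G_k\cdot Z_k^0$ is dense in $Z_k$. The fibres of the action map have dimension at least that of the group of jets of contact transformations. They have dimension at most that of the stabilizer of the $k$-jet of the contact structure, which is $\dim G_k-4\binom{k+5}{5}$. Both bounds equal $k^5/5!+O(k^4)$, and \eqref{Count2} follows.
\end{proof}

\subsection{Generic points}\label{GenPtSec}
Consider any collection of tuples $g=(g_1,\dots,g_s)$ of smooth functions, each tuple being defined on an open subset of $\R^n$ with coordinates $t$. The differential polynomials in $g$ with coefficients in $\R[t]$ that vanish on all these tuples form a radical differential ideal $\mathfrak J$. By the Ritt--Raudenbush theorem \cite{Kol73}, $\mathfrak J$ is the intersection of finitely many minimal primes, each of them a differential ideal. We call the fraction field $K$ of the quotient by one of these primes a \emph{generic point} of the collection. It has the following properties.
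\begin{enumerate}[(G1)]
\item A differential polynomial that vanishes on every tuple is zero in $K$. One that is nonzero on a dense set for every tuple is nonzero in $K$, since it is not a zero divisor modulo $\mathfrak J$. Applying this to minors and to sums of squares of minors, rank conditions that hold everywhere on the collection also hold over $K$.
\item A subring of the quotient by $\mathfrak J$ that is a domain embeds in at least one $K$.
\item A derivation that preserves $\mathfrak J$ descends to $K$, since in characteristic zero derivations preserve minimal primes.
\end{enumerate}

Now consider a \emph{family} of B\"acklund transformations: a collection with fixed $n=\dim N$, $d=\dim M$, $\bar d=\dim\bar M$, and fixed numbers of partial prolongations. On open subsets of each $N$ choose, in all possible ways, the following data:
\begin{itemize}
\item coordinates $t$, of which the first $d$ come from $M$ and admit frames \eqref{Frames};
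\item coordinates $\bar t$ with the same property for $\bar M$;
\item frames of $W^N_\pm$, and of $U'_\pm$ and $V'$ for each level $M'$ of the two towers.
\end{itemize}
Let $g$ consist of $a$, $\bar a$, $\bar t$, the entries of $\pd t/\pd\bar t$, and the components of the frames. The quotient ring by $\mathfrak J$ is unchanged if the roles of $M$ and $\bar M$ are exchanged.

Fix a generic point $K$. Let $\tf$ be the $K$-span of the derivations $\pd_i=\pd/\pd t^i$. The distributions become subspaces of $\tf$, denoted by the same letters, with $W_\pm=W_\pm^N$ and $U_\pm=\pi_*^{-1}W_\pm^M$. By (G1) they satisfy the same bracket relations as before.

\subsection{Differential operators}
Let $\Ds=K[\pd_1,\dots,\pd_n]$, filtered by order, so that $\gr\Ds=K[\xi_1,\dots,\xi_n]$. Write $\sigma$ for the principal symbol. For a finitely generated left module $H$ with a good filtration, $\Char H$ is the support of $\gr H$. We use four general facts; see \cite[Chapter 2]{Bjo79} for background on filtered modules.

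\begin{enumerate}[(D1)]
\item We have $\dim_KH_k=s\,k^m/m!+O(k^{m-1})$. Here $m=\dim\Char H$, and $s$ is the sum of the degrees of the $m$-dimensional components, counted with multiplicity. Characteristic varieties and multiplicities are independent of the good filtration and additive in exact sequences.

\item (Gabber \cite{Gab81}.) The radical ideal of $\Char H$, and hence each of its minimal primes $\pf$, is closed under the Poisson bracket. In particular, $\{X\in\tf:\sigma(X)\in\pf\}$ is closed under the Lie bracket.

\item Let $\pf\subset K[\xi]$ be a homogeneous prime. The operators $P$ with $\sigma(P)\notin\pf$ form a left Ore set. The resulting localization $H\mapsto H_\pf$ is exact, and for finitely generated $H$ we have $H_\pf=0$ if and only if $\pf\notin\Char H$. A square matrix of first-order operators whose symbol has determinant outside $\pf$ is invertible over $\Ds_\pf$.

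\item Let $\Ts=\Ds/\Ds V$, where $V=\langle\pd_{d+1},\dots,\pd_n\rangle$. If $\Char H\cap\Char\Ts$ has codimension greater than $i$ in $\Char\Ts=\{\sigma(V)=0\}$, then $\Ext^i_\Ds(H,\Ts)=0$.
\end{enumerate}

We recall why the last two hold. If $\pf\notin\Char H$, then (D1), applied to cyclic submodules, shows that each element of $H$ is killed by an operator with symbol outside $\pf$. For $H=\Ds/\Ds P$ this is the Ore condition. Conversely, if $H_\pf=0$, then $H$ is a quotient of a finite sum of such modules $\Ds/\Ds P$. A matrix as in (D3) has a cokernel that vanishes at $\pf$, and a surjective endomorphism of a Noetherian module is bijective. For (D4), $\gr\Ts$ is a polynomial ring, so $\Ext^i(\gr H,\gr\Ts)=0$ by the characterization of depth \cite[\S\S16--17]{Mat86}. A filtered free resolution of $H$ transfers this vanishing to $\Ds$.

\subsection{The module of invariants}
The use of K\"ahler differentials to linearize at a generic point goes back to Johnson \cite{Joh69}. Let $\Cs\subset\Omega_{K/\R}$ be the annihilator of $\tf$. The Lie derivative makes $\Cs$ a left $\Ds$-module. The map
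\[
\delta_t:K\to\Cs,\qquad \delta_th=\ed h-\sum_i(\pd_ih)\,\ed t^i,
\]
is the universal derivation of $K$ over $\R(t)$, and it commutes with the $\pd_i$. The coordinates $\bar t$ give a second such map, and
\begin{equation}\label{TwoDeltas}
\delta_t-\delta_{\bar t}=\sum_i(\delta_t\bar t^{\,i})\,\frac{\pd}{\pd\bar t^{\,i}}\in\Cs\otimes\tf .
\end{equation}
All tensor products are over $K$.

For a $\Ds$-module $\Es$ we regard $\Es\otimes\tf$ as a space of derivations $K\to\Es$. Any derivation $K\to\Es$ has a commutator with each $X\in\tf$. In particular,
\begin{equation}\label{EBracket}
[\varepsilon Y,X]=\varepsilon[Y,X]-(X\varepsilon)Y\qquad(\varepsilon\in\Es,\ X,Y\in\tf).
\end{equation}
An element of $\Hom_\Ds(\Ts^d,\Es)$ is the same as a field $Y=\sum_{i\le d}Y^i\pd_i$ whose components $Y^i\in\Es$ are killed by $V$. For such $Y$ define $R(Y)$ by
\[
[Y,e_i]\equiv\sum_{j\notin I_\pm}R(Y)_i^j\,\pd_j \mod \Es\otimes U_\pm\qquad(i\in I_\pm).
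\]
So $R$ is the first-order operator that gives the change of $a$ under an infinitesimal change of coordinates on $M$. It corresponds to a $\Ds$-linear map $\rho:\Ts^l\to\Ts^d$. The elements $\delta_ta_i^j$ are killed by $V$, so they define a $\Ds$-linear map $\kappa:\Ts^l\to\Cs$.

\begin{definition}
The \emph{module of invariants} of $M$ at $K$ is $\Is=\kappa(\ker\rho)\subset\Cs$. In the same way $\bar M$ gives $\bar\Ts$, $\bar\rho$, $\bar\kappa$ and $\bar\Is\subset\Cs$.
\end{definition}

These modules are finitely generated. Being subquotients of powers of $\Ts$ and $\bar\Ts$, they satisfy
\begin{equation}\label{CharIncl}
\Char\Is\subset\{\sigma(V)=0\},\qquad \Char\bar\Is\subset\{\sigma(\bar V)=0\}.
\end{equation}
We give $\Is$ the good filtration $\Is_k=\Is\cap\kappa(\Ts_k^l)$.

Let $\Mcal$ be the class of systems $M$ in the family. Then $Z_k(\Mcal)$ is the union, over the finitely many generic points, of the irreducible varieties $Z_k(K)$ with function fields $\R(\pd^\alpha a:|\alpha|\le k)\subset K$.

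\begin{lemma}\label{CountLemma}
Each $Z_k(K)$ is invariant under the Lie algebra of $G_k$. The codimension of its generic orbit lies between $\dim\Is_k$ and $\dim\Is_k+d$.
\end{lemma}
\begin{proof}
The flow of a polynomial vector field $Y$ in $t^1,\dots,t^d$ carries admissible data to admissible data. By (G3) it induces a derivation of $K$ over $\R(t)$ that sends $\pd^\alpha a$ to $\pd^\alpha R(Y)$. This proves the invariance. It also shows that $\ker\kappa\subset\ker\rho$. Hence $\rho$ is defined on $\kappa(\Ts^l)$, with kernel $\Is$.

Combining the derivations for constant $Y$ with the $\pd_i$, we see that the $t^i$ are algebraically independent over the field generated by the $\pd^\alpha a$. So $\kappa(\Ts^l_k)$, which is the span of the $\delta_t\pd^\alpha a$ with $|\alpha|\le k$, is the cotangent space of $Z_k(K)$ at its generic point. The tangent space of the orbit is spanned by the jets of $R(Y)$, for $Y$ vanishing at the base point. A covector $\gamma$ annihilates it exactly when $\rho(\gamma)$ has order zero. The elements of order zero in $\Ts^d$ form a space of dimension $d$.
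\end{proof}

\section{The comparison theorem}

Fix a generic point $K$ of a family of B\"acklund transformations. A homogeneous prime $\pf\subset K[\xi]$ is \emph{noncharacteristic} if there are
\[
e\in W_+,\quad f\in W_-\qquad\text{with}\qquad\sigma(e),\sigma(f)\notin\pf .
\]

\begin{theorem}\label{CompThm}
Suppose that the systems $M$ are nonintegrable. If $\pf$ is noncharacteristic, then $\Is_\pf\subset\bar\Is_\pf$ inside $\Cs_\pf$. If the systems $\bar M$ are nonintegrable as well, then $\Is_\pf=\bar\Is_\pf$.
\end{theorem}

The idea is that, after localizing at $\pf$, a deformation that is trivial on $\bar M$ can be made trivial on $N$, and is then trivial on $M$. Until the end of the proof we fix $\pf,e,f$, and $\Es$ denotes a $\Ds_\pf$-module.

\subsection{Two vanishing lemmas}

\begin{lemma}\label{InjLemma}
Let $U'_\pm$ and $V'$ belong to a level of one of the towers. Suppose that $Y_1,\dots,Y_s\in\Es\otimes\tf$ satisfy
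\[
[Y_i,e]\equiv\sum_jb_{ij}Y_j \mod \Es\otimes U'_+,\qquad
[Y_i,f]\equiv\sum_jb'_{ij}Y_j \mod \Es\otimes U'_-,
\]
with $b_{ij},b'_{ij}\in K$. Then all $Y_i\in\Es\otimes V'$. In particular, $\rho_\pf$ and $\bar\rho_\pf$ are surjective.
\end{lemma}
\begin{proof}
Let $y_i^\nu$ be the components of $Y_i$ in a basis of $\tf/V'$ that contains bases of $U'_+/V'$ and $U'_-/V'$. By \eqref{EBracket}, the first congruence expresses $e\,y_i^\nu$ as a $K$-linear combination of the $y$'s, for each basis vector outside $U'_+/V'$. The second does the same for $f\,y_i^\nu$, for each basis vector in $U'_+/V'$. This is a square system whose symbol is diagonal, with entries $\sigma(e)$ and $\sigma(f)$. By (D3) all $y_i^\nu$ vanish.

For the last assertion take $\Es=(\coker\rho)_\pf$, and let $Y=\sum_{i\le d}Y^i\pd_i$ be formed from its generators. Then $[Y,U_\pm]\subset\Es\otimes U_\pm$, so $Y=0$ and $\Es=0$.
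\end{proof}

Let $N\to M'$ be an integrable extension with vertical space $V'$, so that $U'_\pm=V'\oplus W_\pm$. For $X\in W$ and $Y\in\Es\otimes V'$, let $\nabla_XY$ be the $V'$-component of $[X,Y]\in\Es\otimes(V'\oplus W)$. Consider
\begin{equation}\label{Complex}
\Es\otimes V'\xrightarrow{\ \nabla\ }\Es\otimes V'\otimes W^*\xrightarrow{\ \ed^\nabla\ }\Es\otimes V'\otimes W_+^*\otimes W_-^*,
\end{equation}
where, for $X_\pm\in W_\pm$,
\[
\ed^\nabla\alpha(X_+,X_-)=\nabla_{X_+}\alpha(X_-)-\nabla_{X_-}\alpha(X_+)-\alpha([X_+,X_-]).
\]
The Jacobi identity shows that this is a complex. It is defined for any $\Ds$-module, and is a finite-order version of Marvan's gauge complex \cite{Mar93}.

\begin{lemma}\label{ExactLemma}
For a $\Ds_\pf$-module $\Es$, the complex \eqref{Complex} is exact in the middle.
\end{lemma}
\begin{proof}
Let $\ed^\nabla\alpha=0$. By (D3), $\nabla_e$ is invertible, so after subtracting some $\nabla Y$ we have $\alpha(e)=0$. Choose bases $e,e'$ of $W_+$ and $f,f'$ of $W_-$. The equations
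\[
\ed^\nabla\alpha(e,f)=\ed^\nabla\alpha(e,f')=\ed^\nabla\alpha(e',f)=0
\]
form a square system for $\alpha(f),\alpha(f'),\alpha(e')$. Its symbol is block triangular, with scalar diagonal blocks $\sigma(e),\sigma(e),-\sigma(f)$. So $\alpha=0$.
\end{proof}

\subsection{Variations}
Suppose now that a $\Ds$-linear map $\Cs\to\Es$ is given, and regard $\delta_t$ as taking values in $\Es$. A \emph{variation} is a derivation $\delta\in\delta_t+\Es\otimes\tf$. By \eqref{TwoDeltas}, $\delta_{\bar t}$ is a variation. Since $\delta_t$ commutes with the $\pd_i$, every variation satisfies $[\delta,\tf]\subset\Es\otimes\tf$. Moreover
\begin{equation}\label{Leibniz}
[\delta,hX]=h[\delta,X]+(\delta h)X,\qquad
[\delta,[X,X']]=[[\delta,X],X']+[X,[\delta,X']].
\end{equation}
We say that $\delta$ \emph{preserves} a subspace $U\subset\tf$ if $[\delta,U]\subset\Es\otimes U$. It \emph{fixes} a level $M'$ if it preserves $U'_+$ and $U'_-$, and it \emph{fixes} $N$ if it preserves $W_+$ and $W_-$.

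Let $Y=\sum_{i\le n}Y^i\pd_i$. We have $[\delta_t,e_i]=\sum_j(\delta_ta_i^j)\pd_j$, and a variation that fixes $M$ preserves $V=U_+\cap U_-$. Hence
\begin{equation}\label{FixCrit}
\delta_t-Y\text{ fixes }M\iff Y^1,\dots,Y^d\text{ are killed by }V\text{ and }\delta_ta=R(Y^1,\dots,Y^d).
\end{equation}
Thus some variation fixes $M$ if and only if the composite $\Ts^l\xrightarrow{\kappa}\Cs\to\Es$ factors through $\rho$.

\begin{lemma}\label{NatLemma}
If $\delta$ preserves $U_1$ and $U_2$, it preserves $U_1\cap U_2$, $U_1+U_2$ and $U_1+[U_1,U_1]$. If it also preserves a subspace $U_3\supset U_1+U_2$, it preserves $U_0=\{X\in U_1:[X,U_2]\subset U_3\}$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{EBracket} and \eqref{Leibniz}. The space $U_0$ is the kernel of the $K$-linear map $U_1\to\Hom_K(U_2,\tf/U_3)$ given by the bracket. For $X\in U_0$ and $X'\in U_2$, equation \eqref{Leibniz} gives $[[\delta,X],X']\in\Es\otimes U_3$. So $[\delta,X]$ lies in the kernel of that map tensored with $\Es$, which is $\Es\otimes U_0$.
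\end{proof}

\begin{lemma}\label{UpLemma}
If some variation fixes $\bar M$, then some variation fixes $N$.
\end{lemma}
\begin{proof}
We climb the tower over $\bar M$. Suppose that $\delta$ fixes a level $M'$. Then $\delta$ preserves $V'$, and $\delta+Y$ also fixes $M'$ for each $Y\in\Es\otimes V'$.

Suppose that the next level is $M''=P_+M'$; the case of $P_-$ is symmetric. Write $U''_+=V'+\langle X\rangle$. By \eqref{UpRel} there is $v\in V'$ such that $[v,X]$ spans $U'_+/U''_+$. We have $[\delta,X]\in\Es\otimes U'_+$, and $[\varepsilon v,X]\equiv\varepsilon[v,X]$ modulo $\Es\otimes V'$. So $\delta+\varepsilon v$ preserves $U''_+$ for a suitable $\varepsilon\in\Es$. By \eqref{UpRel} and Lemma~\ref{NatLemma}, it then preserves $U''_-$.

Suppose that the next step is the integrable extension $N\to M'$. For $X\in W_\pm$ we have $[\delta,X]\in\Es\otimes(V'\oplus W_\pm)$. Let $\alpha(X)$ be the $V'$-component; it is $K$-linear in $X$. Apply \eqref{Leibniz} to $[X_+,X_-]\in W$ and reduce modulo $\Es\otimes W$. The result is $\ed^\nabla\alpha=0$. By Lemma~\ref{ExactLemma}, $\alpha=\nabla Y$ with $Y\in\Es\otimes V'$. Then $\delta+Y$ preserves $W_+$ and $W_-$.
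\end{proof}

\begin{lemma}\label{DownLemma}
If the systems $M$ are nonintegrable, every variation that fixes $N$ fixes $M$.
\end{lemma}
\begin{proof}
Let $\delta$ fix $N$. We descend the tower over $M$, beginning with the integrable extension $N\to M'$. Let $v_i$ be a basis of $V'$, and put $Y_i=[\delta,v_i]$. We have $[v_i,e]\equiv\sum_jb_{ij}v_j$ modulo $W_+$, for some $b_{ij}\in K$. Since $[v_i,[\delta,e]]\in\Es\otimes U'_+$, equation \eqref{Leibniz} gives
\[
[Y_i,e]\equiv\sum_jb_{ij}Y_j\mod\Es\otimes U'_+ .
\]
The same argument applies to $f$ and $U'_-$. By Lemma~\ref{InjLemma}, $\delta$ preserves $V'$, and therefore $U'_\pm=V'\oplus W_\pm$. So $\delta$ fixes $M'$. Each remaining step is a partial prolongation of a nonintegrable system, and is handled by \eqref{DownRel} and Lemma~\ref{NatLemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CompThm}]
Take $\Es=(\Cs/\bar\Is)_\pf$. The map $\bar\Ts^{\bar l}_\pf\to\Es$ induced by $\bar\kappa$ vanishes on $\ker\bar\rho_\pf$. Since $\bar\rho_\pf$ is surjective, this map factors through $\bar\rho_\pf$. By \eqref{FixCrit}, applied to $\bar M$, some variation fixes $\bar M$. By Lemmas~\ref{UpLemma} and~\ref{DownLemma}, some variation fixes $M$. By \eqref{FixCrit} again, the map $\Ts^l\to\Es$ factors through $\rho$. So $\Is$ maps to zero in $\Es=\Cs_\pf/\bar\Is_\pf$. The second assertion follows by symmetry.
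\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{RigThm}
Fix $n,d,c,\iota$. Let $\Mcal$ be a class of nonintegrable hyperbolic systems of dimension $d$. Suppose that for each member, $W_+$ and $W_-$ each have at most $\iota$ independent first integrals on any open set. Suppose also that each member admits a B\"acklund transformation to some hyperbolic system, with $\dim N\le n$ and with at most $c$ independent common functions on any open set. Then
\[
\mu_k(\Mcal)=O\big(k^{\max(c,\iota)}\big).
\]
\end{theorem}
\begin{proof}
Passing to dense open subsets does not change $Z_k(\Mcal)$. So we may assume that the derived flags of $V+\bar V$ and $V+W_\pm$ have locally constant ranks; they then stabilize within $n$ steps. The transformations fall into finitely many families, each with finitely many generic points. By Lemma~\ref{CountLemma} and (D1), it suffices to show that $\dim\Char\Is\le\max(c,\iota)$ at each of them.

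Let $\pf$ be a minimal prime of $\Char\Is$, and put $\af=\{X\in\tf:\sigma(X)\in\pf\}$. The dimension of the corresponding component is at most the codimension of $\af$. By \eqref{CharIncl} and (D2), $\af$ contains $V$ and is closed under brackets.

If $\af$ contains $W_+$ or $W_-$, it has codimension at most $\iota$, by \eqref{BracketRel} and (G1). Otherwise $\pf$ is noncharacteristic. Since $\Is_\pf\ne0$, Theorem~\ref{CompThm} gives $\bar\Is_\pf\ne0$. By \eqref{CharIncl}, $\af$ contains $\bar V$. Hence it contains $(V+\bar V)^\infty$ and has codimension at most $c$.
\end{proof}

\begin{example}
For the classical transformation of pseudospherical surfaces, $N$ is the Euclidean group. The line fields $V$ and $\bar V$ are generated by the rotations about two skew lines. These rotations generate the whole Lie algebra, so $c=0$. Also $S_2=0$ and $\det S_1\ne0$ by \cite{Hu19}, so $\iota=0$. Theorem~\ref{RigThm} says that systems with transformations of this kind never depend on arbitrary functions.

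For the generic rank-$1$ transformations of \cite{Hu20}, $V+\bar V$ is not integrable, so $c\le3$. This accounts for the three variables in Hu's bound, though not for his bound of six on the number of functions.
\end{example}

\section{The case $c=4$ and the exact generality}

In this section $M$ and $\bar M$ are Monge--Amp\`ere systems, unless stated otherwise.

A hyperbolic system $\Sigma$ of dimension $4$ is simply a pair of complementary plane fields. Suppose that $\Sigma$ is nonintegrable, and let $f_1,f_2$ be a frame of $W_-^\Sigma$. Then $P_+\Sigma$ is Monge--Amp\`ere wherever $e_1+ue_2$ is not proportional to $[f_1,f_2]$ modulo $W_-^\Sigma$. This excludes one point in each fibre. The same holds for $P_-\Sigma$. So
\begin{equation}\label{Laplace}
P_+\Sigma\longleftarrow P_+P_-\Sigma\longrightarrow P_-\Sigma
\end{equation}
gives a nontrivial B\"acklund transformation with $\dim N=6$ and $c=4$. It is a transformation of the classical Laplace type, given by four equations between contact elements; compare \cite{Gou25}. We first show that high rank and high order produce nothing new when $c=4$.

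\begin{prop}\label{FourProp}
Let $N$ be a nontrivial B\"acklund transformation between Monge--Amp\`ere systems, with $c=4$. Near each point of a dense open subset of $N$, the leaf space $\Sigma$ of $(V+\bar V)^\infty$ carries a hyperbolic system such that each of $M,\bar M$ is a rank-$1$ integrable extension of $\Sigma$ or an open subset of $P_+\Sigma$ or $P_-\Sigma$.
\end{prop}
\begin{proof}
Let $X$ and $\bar X$ span the fibre directions of $M\to\Sigma$ and $\bar M\to\Sigma$. After prolonging $N$, we may assume that it lies over $P_+P_-M$ and $P_+P_-\bar M$. We work near a point where all ranks below are constant. The image of $W^N_+$ in $T\Sigma$ is then a line. This defines a map $\lambda:N\to\PP(T\Sigma)$, which factors through both $P_+M$ and $P_+\bar M$. These two manifolds have dimension $6$.

Suppose that $\lambda$ has rank $6$. Then $N\to P_+M$ and $N\to P_+\bar M$ have the same fibres. On each of the two quotients, $W_+$ is spanned by the images of $W_+^N$ from the points of a fibre. So these distributions agree. By \eqref{DownRel} we get $V=\bar V$, a contradiction. Hence $\lambda$ has rank at most $5$.

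If $X\notin W_+^M$, then $W_+^M$ projects to a plane in $T\Sigma$. In this case $\lambda$ has rank $5$, so its image meets each fibre of $\PP(T\Sigma)$ in a curve. That curve contains an open piece of the projective line of each projected plane. So the plane is constant along the fibres of $M\to\Sigma$. It defines a plane field $W_+^\Sigma$, and the image of $\lambda$ is open in $\PP(W_+^\Sigma)$.

If $X\in W_+^M$, then $\lambda$ factors through $M$. The induced map on $M$ is an immersion, because $W_+^M$ is not integrable. So $\ker\lambda_*=V$. As $V\neq\bar V$, we must have $\bar X\notin W_+^{\bar M}$, and the previous paragraph applies to $\bar M$. Thus $W_+^\Sigma$ is defined in every case, and here $\lambda$ identifies $M$ with an open subset of $\PP(W_+^\Sigma)$.

Define $W_-^\Sigma$ in the same way. The preimage of $W^\Sigma_++W^\Sigma_-$ in $TM$ contains $W^M$ and $X$. If the sum had rank at most $3$, then $X$ would be a Cauchy characteristic of the contact distribution. So $T\Sigma=W^\Sigma_+\oplus W^\Sigma_-$.

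If $X$ lies in neither of $W^M_\pm$, then $M\to\Sigma$ is an integrable extension. If $X\in W_+^M$, then $W_+^M$ is the tautological distribution on $\PP(W^\Sigma_+)$ and $W^M_-$ is a lift of $W^\Sigma_-$. The condition $[W_+,W_-]\subset W$ forces it to be the lift that defines $P_+\Sigma$. The other cases are symmetric.
\end{proof}

\begin{theorem}\label{ExactThm}
Let $n\ge6$. Let $\Mcal_n$ be the class of hyperbolic Monge--Amp\`ere systems that admit a nontrivial B\"acklund transformation, with $\dim N\le n$, to a hyperbolic Monge--Amp\`ere system. Then
\[
\mu_k(\Mcal_n)=4\,\frac{k^4}{4!}+O(k^3).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{RigThm}, the transformations with $c\le3$ contribute $O(k^3)$. By Proposition~\ref{FourProp}, for the upper bound it remains to consider classes of systems $M$ that are partial prolongations or rank-$1$ extensions of $4$-dimensional systems $\Sigma$.

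Regard $M\to\Sigma$ as a B\"acklund transformation with $N=M$ and $\bar M=\Sigma$, and fix a generic point. The prime $\pf$ generated by $\sigma(\bar V)$ is noncharacteristic, and defines a linear space of dimension $4$. The map $\bar\rho:\bar\Ts^8\to\bar\Ts^4$ is surjective at $\pf$. So $\ker\bar\rho$ has multiplicity $8-4=4$ at $\pf$, and its quotient $\bar\Is$ has multiplicity at most $4$. By Theorem~\ref{CompThm}, the same is true of $\Is$. By the proof of Theorem~\ref{RigThm}, every other component of $\Char\Is$ has dimension at most $3$. Now (D1) and Lemma~\ref{CountLemma} give the upper bound.

For the lower bound, take the family in which $\Sigma$ is an arbitrary nonintegrable system and $M$ is the Monge--Amp\`ere part of $P_+\Sigma$. These $M$ belong to $\Mcal_n$, by \eqref{Laplace}. The eight functions $\bar a$ on $\Sigma$ satisfy no differential equation. By (G2), there is a generic point at which $\bar\kappa$ is injective. There $\bar\Is$ has multiplicity exactly $4$ at $\pf$, and $\Is_\pf=\bar\Is_\pf$. So the generic orbit in $Z_k(K)\subset Z_k(\Mcal_n)$ has codimension $4k^4/4!+O(k^3)$. All orbits have dimension $\dim G_k+O(k^3)$, by the proof of Lemma~\ref{StabLemma}. The lower bound now follows from \eqref{Count1}.
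\end{proof}

\section{Integrable extensions and generic equations}

\begin{prop}\label{ObstrProp}
For each $n$ there is a nonzero differential polynomial in $A,\dots,E$, with coefficients in $\R[x,y,z,p,q]$, that has the following property. If a prolongation of a hyperbolic equation \eqref{MAE} has a non-flat integrable extension $N$ with $\dim N\le n$, then the polynomial vanishes on the image of $N$ in $M$. The same holds for the Euler--Lagrange equations of Lagrangians $L(x,y,z,p,q)$, with a nonzero differential polynomial in $L$.
\end{prop}

We first introduce coordinates. Write $h=(A,\dots,E)$ and $s=5$, or $h=L$ and $s=1$. We may multiply the polynomial by $D$ or by $L_{qq}$, and so assume that this function is nonzero. On a dense open set of $2$-jets the equation then reads $z_{yy}=F$. Put $z_j=\pd_x^jz$ and $q_j=\pd_x^jz_y$. After prolonging, the extension has the form $\ed w=\Gamma_1\,\ed x+\Gamma_2\,\ed y$ with $w\in\R^r$. Here $r$ and the order of the $\Gamma_i$ are bounded in terms of $n$, so it suffices to treat fixed values of both.

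Regard $\Gamma_1,\Gamma_2$ as sections of $V'=\langle\pd_{w^1},\dots,\pd_{w^r}\rangle$. The total derivatives
\[
\begin{aligned}
D_x&=\pd_x+\sum_j\big(z_{j+1}\pd_{z_j}+q_{j+1}\pd_{q_j}\big)+\Gamma_1,\\
D_y&=\pd_y+\sum_j\big(q_j\pd_{z_j}+(D_x^jF)\pd_{q_j}\big)+\Gamma_2
\end{aligned}
\]
commute. On sections of $V'$ put $\nabla_x=[D_x,\cdot\,]$ and $\nabla_y=[D_y,\cdot\,]$, and let
\[
Q=\sum_j(-\nabla_x)^j\,\frac{\pd\Gamma_1}{\pd q_j}.
\]
For zero-curvature representations, $Q$ is the characteristic element of Marvan \cite{Mar93}, and the next lemma is modelled on his work. We prove it in Appendix~\ref{Apdx:Flat}.

\begin{lemma}\label{FlatLemma}
If $Q$ vanishes on an open set, then the extension is locally flat there.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{ObstrProp}]
Let $N$ have the coordinates $t=(x,y,z_0,\dots,z_m,q_0,\dots,q_{m-1},w)$, with $m$ so large that all expressions below have order less than $m$. Then $W$ is spanned by $\pd_{z_m}$, $\pd_{q_{m-1}}$ and the truncations of $D_x,D_y$. By Lemma~\ref{FlatLemma} we may restrict to the dense open set where $Q\ne0$.

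Apply Section~\ref{GenPtSec} to the tuples consisting of $h,\Gamma_1,\Gamma_2$ and frames of $W_\pm$. Suppose that the required polynomial does not exist. By (G2) there is a generic point $K$ at which the derivatives of $h$ with respect to $x,y,z,p,q$ are algebraically independent over $\R(t)$. Let $V$ be the vertical space of $N\to M$, let $\Ts=\Ds/\Ds V$, and put $\delta=\delta_t$. The elements $\delta h$ then generate a submodule $\Ts^s\subset\Cs$. By (G1), $Q\ne0$ in $K$. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: linearization.} Applying $\delta$ to the equation gives, in the two cases,
\begin{equation}\label{deltaF}
\delta F=-\frac{\delta E+\cdots}{Az_2+D},\qquad
\delta F=\frac{\pd_z\delta L-D_x\pd_p\delta L-D_y\pd_q\delta L}{L_{qq}}.
\end{equation}
The dots stand for a $K$-linear combination of $\delta A,\dots,\delta D$. In particular $\delta F\in\Ts^s$. Applying $\delta$ to $[D_x,D_y]w=0$ gives
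\[
\nabla_x\delta\Gamma_2-\nabla_y\delta\Gamma_1=\gamma,\qquad
\gamma:=\sum_j(D_x^j\delta F)\,\frac{\pd\Gamma_1}{\pd q_j}\in\Ts^s\otimes V'.
\]
Put $\alpha=\delta\Gamma_1\,\ed x+\delta\Gamma_2\,\ed y\in\Cs\otimes V'\otimes W^*$. The $\delta\Gamma_i$ are killed by $\pd_{z_m}$ and $\pd_{q_{m-1}}$. Therefore, in the complex \eqref{Complex} with coefficients in $\Cs$,
\begin{equation}\label{Cobound}
\ed^\nabla\alpha=\gamma\,\ed x\w\ed y .
\end{equation}

\emph{Step 2: equation \eqref{Cobound} has a solution with coefficients in $\Ts^s$.} The complex \eqref{Complex} is $\Hom_\Ds(F_\bullet,\Es)$ for a complex $F_2\xrightarrow{\beta_2}F_1\xrightarrow{\beta_1}F_0$ of finitely generated free modules. Let $H_1$ and $H_0$ be its homology modules at $F_1$ and $F_0$.

Let $\pf$ be noncharacteristic. Apply Lemma~\ref{ExactLemma} to the natural cocycle $F_1\to(\coker\beta_2)_\pf$. It factors through $\beta_1$, so $(H_1)_\pf=0$. Hence each component of $\Char H_1$ lies in $\{\sigma(W_+)=0\}$ or $\{\sigma(W_-)=0\}$. By (D2) it lies in $\{\sigma(W_+^\infty)=0\}$ or $\{\sigma(W_-^\infty)=0\}$. By \eqref{BracketRel} it meets $\Char\Ts$ in codimension at least $2$.

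Likewise $\Char H_0\subset\{\sigma(W)=0\}$, since $\nabla_X$ has symbol $\sigma(X)$. By (D2) and \eqref{BracketRel}, $\Char H_0$ meets $\Char\Ts$ in codimension at least $4$. So (D4) gives
\[
\Ext^1(H_1,\Ts)=0,\qquad \Ext^1(\im\beta_1,\Ts)=\Ext^2(H_0,\Ts)=0.
\]
The exact sequence $0\to H_1\to\coker\beta_2\to\im\beta_1\to0$ now yields $\Ext^1(\coker\beta_2,\Ts)=0$.

By \eqref{Cobound}, the map $\alpha:F_1\to\Cs$ sends $\im\beta_2$ into $\Ts^s$. Its restriction to $\im\beta_2$ therefore extends to a map $\alpha':F_1\to\Ts^s$. This $\alpha'$ also satisfies \eqref{Cobound}.

\smallskip
\emph{Step 3: integration by parts.} Adjoin the remaining variables $z_j,q_j$ to $K$, obtaining a field $\hat K$, and put $\hat\Ts=\hat K\otimes\Ts$. The derivations $D_x,D_y$ act on $\hat\Ts$. Their restrictions to $K$ span an integral plane in $\hat K\otimes W$. Evaluating \eqref{Cobound} for $\alpha'$ on this plane gives
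\[
\nabla_x\alpha'(D_y)-\nabla_y\alpha'(D_x)=\gamma .
\]
By the Leibniz rule, $\gamma\equiv(\delta F)\,Q$ modulo the image of $\nabla_x$. So $(\delta F)\,Q$ lies in the sum of the images of $\nabla_x$ and $\nabla_y$ on $\hat\Ts^s\otimes V'$.

Looking at symbols, we see that $\hat\Ts^s$ has a $\hat K$-basis consisting of the elements $D_x^iD_y^j\,b$, where $b$ runs through the derivatives of the components of $\delta h$ with respect to $z,p,q$. Let $b_0=\delta E$ or $b_0=\pd_z\delta L$, according to the case. Define an additive map $\hat\Ts^s\otimes V'\to\hat K\otimes V'$ by
\[
(D_x^iD_y^j\,b)\,Y\longmapsto
\begin{cases}(-\nabla_x)^i(-\nabla_y)^jY&\text{if }b=b_0,\\ 0&\text{otherwise,}\end{cases}
\qquad Y\in\hat K\otimes V'.
\]
It kills the images of $\nabla_x$ and $\nabla_y$, because these operators commute. By \eqref{deltaF}, it sends $(\delta F)\,Q$ to a nonzero multiple of $Q$. So $Q=0$, a contradiction.
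\end{proof}

For lower bounds we use an elementary observation. Suppose that a linear differential operator in five variables has a symbol of rank $s$ at a generic covector over a given point. Then the $k$-jets of its values at that point form a space of dimension at least $s\,k^5/5!-O(k^4)$. Indeed, the map on jets is block triangular, and its diagonal blocks are the prolonged symbols.

\begin{theorem}\label{ExtThm}
Let $n\ge6$. Let $\Mcal$ be the class of hyperbolic Monge--Amp\`ere systems that are the image of a non-flat integrable extension, of dimension at most $n$, of one of their prolongations. Then $\mu_k(\Mcal)=2k^5/5!+O(k^4)$.
\end{theorem}
\begin{proof}
Consider the collection of all tuples $(A,\dots,E)$ that define members of $\Mcal$. By Proposition~\ref{ObstrProp}, at each of its generic points the $\Ds$-module generated by $\delta A,\dots,\delta E$ is a proper quotient of $\Ds^5$. So it has multiplicity at most $4$ in dimension $5$. Hence the $k$-jets of these tuples lie in a variety of dimension at most $4k^5/5!+O(k^4)$. Dividing by the arbitrary common factor gives $\dim Z_k^0(\Mcal)\le3k^5/5!+O(k^4)$.

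Conversely, let $\theta$ be the contact form, and let $\phi$ be a $1$-form on $M$ such that $\theta,\ed\theta,\ed\phi$ generate a hyperbolic system. The equation $\ed w=\phi$ defines an integrable extension of rank $1$. It is non-flat, because $\ed\phi$ is not a multiple of $\ed\theta$ modulo $\theta$. A change $\dot\phi$ of $\phi$ changes the equation, to first order, by the restriction of $\ed\dot\phi$ to $W_+\times W_-$. The symbol of this operator has image $\xi|_{W_+}\otimes W_-^*+W_+^*\otimes\xi|_{W_-}$, which has dimension $3$ for generic $\xi$. So $\dim Z_k^0(\Mcal)\ge3k^5/5!-O(k^4)$. Now apply \eqref{Count2}.
\end{proof}

\begin{cor}\label{GenericCor}
Let $O\subset J^1(\R^2,\R)$ be open. For a residual set of tuples $(A,\dots,E)\in C^\infty(O,\R^5)$, the following holds on every open subset of $O$ on which \eqref{MAE} is hyperbolic. No prolongation has a non-flat integrable extension, and there is no nontrivial B\"acklund transformation to any hyperbolic system. The same holds for the Euler--Lagrange equations of a residual set of $L\in C^\infty(O)$.
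\end{cor}
\begin{proof}
The vanishing of a given nonzero differential polynomial on a given ball is a closed condition with empty interior. Countably many balls and values of $n$ suffice. So Proposition~\ref{ObstrProp} proves the statements about extensions.

Let $\Mcal$ be the class of Monge--Amp\`ere systems with a nontrivial B\"acklund transformation of dimension at most $n$. By Theorem~\ref{RigThm} and \eqref{Count2},
\[
\dim Z_k^0(\Mcal)\le k^5/5!+O(k^4).
\]
The $k$-jets of all equations form a space of dimension $4\binom{k+5}{5}$. So a nonzero differential polynomial in $A,\dots,E$ vanishes on $\Mcal$.

Suppose that no nonzero differential polynomial in $L$ vanished on all Lagrangians whose equations belong to $\Mcal$. Then $Z_k^0(\Mcal)$ would contain the jets of all hyperbolic Euler--Lagrange equations and of their images under contact transformations. Linearize at a Lagrangian with $L_{qq}\ne0$. A change of $L$ and the generating function of a contact vector field both act on the equation through second-order operators. Up to sign, their symbols are
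\[
\sigma(D_x)\xi_p+\sigma(D_y)\xi_q
\qquad\text{and}\qquad
L_{pp}\sigma(D_x)^2+2L_{pq}\sigma(D_x)\sigma(D_y)+L_{qq}\sigma(D_y)^2 .
\]
Regard these as functions of $(z_{xx},z_{xy})$, for generic $\xi\in T^*M$. The first is a nonzero affine function. The second is a product of two nonconstant affine functions. They are linearly independent, so $\dim Z_k^0(\Mcal)\ge2k^5/5!-O(k^4)$, a contradiction.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{KVProp}}\label{Apdx:KV}

The infinite prolongation of a hyperbolic system $N$ carries a plane field spanned by two characteristic fields $D_+,D_-$. An isomorphism is, by definition, a diffeomorphism that preserves this plane field. As coordinates we take those of $N$ together with $u_1,u_2,\dots$ and $v_1,v_2,\dots$. Here $D_+$ projects to $e_1+u_1e_2$ and $D_+u_j=u_{j+1}$, and similarly for $D_-$ and the $v_j$.

Let $\Fcal^{a,b}$ be the algebra of functions on $P_+^aP_-^bN$. These involve $u_j$ only for $j\le a$ and $v_j$ only for $j\le b$. We have $D_+\Fcal^{a,b}\subset\Fcal^{a+1,b}$. Moreover, $\Fcal^{a+1,b}$ is generated, as an algebra of smooth functions, by $\Fcal^{a,b}$ and the ratios $D_+g/D_+g'$ with $g,g'\in\Fcal^{a,b}$. The same holds for $D_-$.

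First, the directions $D_\pm$ are determined by the plane field. Let $X=\alpha D_++\beta D_-$. For $a,b$ large,
\[
X^ju_a-\alpha^ju_{a+j},\quad X^jv_b-\beta^jv_{b+j}\ \in\ \Fcal^{a+j-1,\,b+j-1}.
\]
Consider any sufficiently large finite set of functions, together with their $X$-derivatives of order at most $k$. The number of independent functions among them is $2k+O(1)$ where $\alpha\beta\ne0$. It is $k+O(1)$ where $X$ is proportional to $D_+$ or to $D_-$. So, after relabelling, we may identify $N_1^\infty$ with $N_2^\infty$ in such a way that the directions $D_\pm$ agree.

Use the coordinates and the normalization of $D_\pm$ that belong to $N_1$. Choose $k$ with $\Fcal_2^{k,k}\supset\Fcal_1^{1,1}$. Let $(a,b)$ be the least pair with $\Fcal_2^{k,k}\subset\Fcal_1^{a,b}$. Near a generic point there are $g,g'\in\Fcal_2^{k,k}$ with $\pd g/\pd u_a\ne0$ and $\pd g'/\pd v_b\ne0$. The description by ratios gives
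\[
\Fcal_2^{k+i,k+i}\subset\Fcal_1^{a+i,b+i}\qquad\text{for all }i.
\]
The left side contains $D_+^jg$ and $D_-^jg'$ for $j\le i$, because $D_\pm\Fcal_1^{0,0}\subset\Fcal_2^{k,k}$. For large $i$ it also contains $\Fcal_1^{a,b}$. Now $D_+^jg\in\Fcal_1^{a+j,b}$ has the nonzero derivative $\pd g/\pd u_a$ with respect to $u_{a+j}$, and similarly for $D_-^jg'$. So these functions include a coordinate system for $\Fcal_1^{a+i,b+i}$, and the two algebras coincide. On this common level, $W_\pm$ is spanned by the projections of $D_\pm$. Hence the two systems agree.\qed

\section{Proof of Lemma~\ref{FlatLemma}}\label{Apdx:Flat}

We work on the infinite prolongation. Let $\vartheta=[\,\cdot\,,D_x]$; on sections of $V'$ it equals $-\nabla_x$. With the convention $\pd_{q_{-1}}=\pd_{z_{-1}}=0$, define for $j\ge-1$
\[
\eta_j=\pd_{q_j}+\sum_{i>j}\vartheta^{\,i-j-1}\frac{\pd\Gamma_1}{\pd q_i},\qquad
\zeta_j=\pd_{z_j}+\sum_{i>j}\vartheta^{\,i-j-1}\frac{\pd\Gamma_1}{\pd z_i}.
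\]
For large $j$ these are coordinate fields. For $j\ge0$ we have $\vartheta\eta_j=\eta_{j-1}$ and $\vartheta\zeta_j=\zeta_{j-1}$. By assumption, $\eta_{-1}=Q=0$.

Let $\Xi$ be the space of possibly infinite linear combinations of the $\eta_j$, $j\ge0$, with functions as coefficients. It is stable under $\vartheta$. For large $j$, the formula for $D_y$ gives
\[
[\eta_j,D_y]-\zeta_j\in\Xi,\qquad[\zeta_j,D_y]\in\Xi .
\]
Since $\vartheta D_y=0$, applying $\vartheta$ extends these relations to all $j\ge-1$. In particular $\zeta_{-1}\in\Xi$. As $\zeta_{-1}$ is a section of $V'$, it vanishes.

Let each of $\chi,\chi'$ stand for $\eta$ or $\zeta$. For fixed $j$, the bracket $[\chi_i,\chi'_j]$ vanishes when $i$ is large. Also
\[
\vartheta[\chi_i,\chi'_j]=[\chi_{i-1},\chi'_j]+[\chi_i,\chi'_{j-1}].
\]
By ascending induction on $j$ and descending induction on $i$, all these brackets vanish.

Thus $D_x$, $D_y$ and the $\eta_j,\zeta_j$ span a distribution that is closed under brackets and complementary to $V'$. Its annihilator is spanned by $r$ one-forms in finitely many variables. The Frobenius theorem gives $r$ functions that are independent on the fibres and are killed by $D_x$ and $D_y$. These are the required first integrals of $W$.\qed

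\end{document}
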